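\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:bridge}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Common subdivisions of banded unlink diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two banded unlink diagrams describe isotopic surfaces in a closed oriented $4$-manifold if and only if they have a common subdivision. A subdivision is produced by two moves, each of which adds a single band, and neither move is ever run backwards. This strengthens the band move theorems of Hughes, Kim and Miller, for both embedded and immersed surfaces. As an application of the method, we show that bridge trisections of isotopic surfaces always have a common perturbation, so the deperturbations in the known uniqueness theorem can be dispensed with.
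\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Surfaces in $4$-manifolds are usually studied through $3$-dimensional pictures, together with moves relating the different pictures of one surface. Among the most convenient of these pictures is the \emph{banded unlink diagram} $(\K,L,v)$. Here $\K$ is a Kirby diagram of the ambient manifold, $L$ is an unlink bounding the minima of the surface, and $v$ is a set of bands recording the saddles. Surgery on $L$ along $v$ gives a second unlink $L_v$, which bounds the maxima.

For surfaces in $S^4$, Yoshikawa~\cite{Yo} proposed a list of moves which Swenton~\cite{Sw} and Kearton--Kurlin~\cite{KK} proved to be complete. Hughes, Kim and Miller~\cite{HKM} extended this to all closed oriented $4$-manifolds. Apart from isotopies of the diagram, their calculus has six \emph{band moves}: cups, caps, band slides, band swims, and a slide and a swim involving the $2$-handles. They later treated immersed surfaces by adding three more moves~\cite{HKM2}. Jab{\l}onowski showed that in $S^4$ none of the four moves for embedded surfaces can be omitted~\cite{Ja}, and that one of the three additional moves can~\cite{Ja2}. In all of these results the moves are applied in both directions and in no particular order.

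In this paper we give a calculus with two moves that are applied in one direction only. An \emph{upper split} divides a maximum in two, by adding to $v$ a band that runs across a disk bounded by $L_v$. A \emph{lower split} is the same operation with the diagram turned upside down, and divides a minimum in two. We call the result of a finite sequence of splits a \emph{subdivision}. (Precise definitions are in Section~\ref{sec:diagrams}.) Our main result is the following.

\begin{introA}
Let $\D$ and $\D'$ be banded unlink diagrams in a Kirby diagram $\K$ of a closed oriented $4$-manifold. They describe isotopic surfaces if and only if they have a common subdivision. Moreover:
\begin{enumerate}
\item a common subdivision can be reached from each diagram by a sequence of lower splits followed by a sequence of upper splits;
\item if $\D$ and $\D'$ are related by $n$ band moves, not counting isotopies and dotted circle slides, then at most $(3^n-1)/2$ splits of each diagram are needed.
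\end{enumerate}
\end{introA}

Thus any two diagrams of a surface can be recovered from a single diagram, by erasing some of its bands and resolving others. No band is ever slid or swum. The same statement holds for self-transverse immersed surfaces, with the same two moves (Theorem~\ref{thm:immersed}). The relation to~\cite{HKM} resembles the relation between Alexander's theorem on stellar moves and the existence of common stellar subdivisions, proved by Adiprasito and Pak~\cite{AP}, though our methods are unrelated to theirs.

Our second result concerns the \emph{bridge trisections} of Meier and Zupan~\cite{MZ1,MZ2}. Two bridge trisections of a surface are related by perturbations and deperturbations, by~\cite{MZ1} in $S^4$ and by~\cite{HKM} in general. For bridge splittings of a knot, such a statement yields a common perturbation at once, because perturbation is unique. Perturbation of a bridge trisection is not unique, and it is pointed out in~\cite[Section~5]{HKM} that the argument of~\cite{MZ1} does not place the perturbations before the deperturbations. (The outline of~\cite{MZ1} speaks of a common stabilization, but the theorem proved there allows destabilizations.) We show that they can be so placed.

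\begin{introB}
Let $S$ and $S'$ be isotopic surfaces in bridge position with respect to a trisection $\tri$ of a closed oriented $4$-manifold. Then $S$ and $S'$ become $\tri$-regularly isotopic after finitely many perturbations of each.
\end{introB}

Courte, Moussard, Ren and Zhou recently asked, in all dimensions, whether isotopic submanifolds in bridge position become bridge isotopic after perturbation moves~\cite[Question~7.2]{CMRZ}. Theorem~\ref{thm:bridge} gives a positive answer for surfaces in closed oriented $4$-manifolds.

We use the theorems of Hughes, Kim and Miller as input; they are quoted as Theorems~\ref{thm:HKM}, \ref{thm:HKM2} and~\ref{thm:HKMbridge}. The new ingredient is that two unrelated splits can always be drawn on one system of disks, where they can be superimposed (Lemma~\ref{lem:overlay}). Three of our other steps have precedents. Proposition~\ref{prop:peaks} is a diagrammatic counterpart of the way slides and swims are realized by perturbing and deperturbing in~\cite{MZ1}. Lemma~\ref{lem:zigzag} is a relative form of the stable equivalence of bridge splittings~\cite{Bi,Zu}. The inductions that finish both proofs follow the standard ``strip lemma'' proof of the Church--Rosser theorem~\cite{CR}.

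\subsection*{Outline}
\begin{itemize}
\item[] \textbf{Section~\ref{sec:arcs}:} We study arcs that lie on spanning disks of an unlink.
\item[] \textbf{Section~\ref{sec:diagrams}:} We recall banded unlink diagrams and define splits.
\item[] \textbf{Section~\ref{sec:calculus}:} We construct common subdivisions, first for embedded and then for immersed surfaces.
\item[] \textbf{Section~\ref{sec:bridge}:} We construct common perturbations of bridge trisections.
\end{itemize}

\section{Splitting arcs for unlinks}\label{sec:arcs}

\subsection{Spanning systems}
In this section $Y$ is a closed oriented $3$-manifold and $J\subset Y$ is an unlink. This means that $J$ bounds a union $E$ of disjoint embedded disks, which we call a \emph{spanning system}. Corners are smoothed without comment.

\begin{definition}
A \emph{splitting system} for $J$ is a finite union $\delta$ of disjoint arcs that is properly embedded in some spanning system $E$. If $\delta$ is connected, we call it a \emph{splitting arc}. The \emph{bands} of $\delta$ are the components of a thin regular neighborhood $u(\delta)$ of $\delta$ in $E$.
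\end{definition}

Surgery along these bands turns $J$ into the unlink spanned by $\overline{E\setminus u(\delta)}$, which has one new component for each arc. By a \emph{fin} we mean an embedded disk whose intersection with $J$ is a single arc of its boundary, the \emph{base} of the fin.

\begin{lemma}\label{lem:arcs}
Let $\delta$ be a splitting system for $J$, and let $E$ be any spanning system.
\begin{enumerate}
\item Some ambient isotopy fixing $J$ pointwise carries $\delta$ into $E$.
\item Every fin lies in a spanning system. In particular, a properly embedded arc in a fin with endpoints on the base is a splitting arc.
\item Up to isotopy, the bands of $\delta$ do not depend on the spanning system containing $\delta$.
\item If $Q$ is a disk disjoint from $J\cup\delta$, then $\delta$ is a splitting system for $J\cup\partial Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two families of disjoint fins with the same bases are related by an ambient isotopy fixing $J$: shrink each fin to a thin strip along its base, and then rotate the strips about $J$. A spanning system becomes a family of fins when we remove a small notch at the boundary of each disk. Doing this at the same points of $J\setminus\delta$, for $E$ and for a spanning system containing $\delta$, proves (i). In the same way any fin can be carried into $E$, and applying the inverse isotopy to $E$ proves (ii).

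Two bands with the same core differ by some number of half twists. If we add an odd number of half twists to the band of a splitting arc, surgery gives a link with only as many components as $J$. If we add a nonzero even number, surgery gives a link in which two components have nonzero linking number. So only one twisting can come from a spanning system, which is (iii).

For (iv), an isotopy supported near $Q$ moves $Q$ off a spanning system containing $\delta$. Apply the inverse isotopy to that system.
\end{proof}

\subsection{Superimposing two systems}
In a diagram, a splitting arc has to avoid the other bands and the $2$-handles, and the isotopy in Lemma~\ref{lem:arcs}(i) will usually cross them. The next lemma removes these crossings by changing the disks.

\begin{lemma}\label{lem:overlay}
Let $Z\subset Y$ be a finite graph meeting $J$ in finitely many points. Let $\delta$ and $\eps$ be splitting systems for $J$ that are disjoint from $Z$ and have no endpoint in common. After an isotopy of $\eps$ that fixes its endpoints and keeps its interior off $J\cup Z$, the systems $\delta$ and $\eps$ lie in one spanning system, in which each arc of $\eps$ crosses each arc of $\delta$ transversely and at most once.
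\end{lemma}

Note that $\eps$ is allowed to pass through $\delta$ during this isotopy.

\begin{proof}
Fix $\delta$, and call a system \emph{good} if the conclusion holds for it. Choose a spanning system $E\supset\delta$ in general position with respect to $Z$. By Lemma~\ref{lem:arcs}(i), an isotopy fixing $J$ takes $\eps$ to a system $\eps_0\subset E$. We may identify the disks of $E$ with round disks so that $\delta$ consists of straight chords. We then straighten $\eps_0$ as well, and perturb it in $E$ to miss $Z$. Now $\eps_0$ is good. A generic isotopy from $\eps_0$ back to $\eps$ crosses $Z$ finitely many times, so it is enough to show that one such crossing preserves goodness.

Suppose that $\eps'$ is good and that $\eps''$ is obtained from it by one crossing. Up to isotopy off $J\cup Z$, the system $\eps''$ is the result of pushing a finger of $\eps'$ across $Z$, along an arc $\gamma$ from $\eps'$ to $Z$ whose interior misses $J\cup Z\cup\eps'$. Apply to $\eps'$ and $\gamma$ an ambient isotopy fixing $J\cup Z$, so that $\eps'$ and $\delta$ lie in a spanning system $E'$ as in the statement. Slide the initial point of $\gamma$ along $\eps'$ so that it is not on $\delta$, and make $\gamma$ disjoint from $\delta$ by general position.

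The finger move is now realized by an ambient isotopy of $Y$ supported near $\gamma$, which fixes $J$ and $\delta$. It carries $E'$ to a spanning system containing $\delta$ and $\eps''$, and it creates no new crossings between them. Hence $\eps''$ is good.
\end{proof}

\section{Banded unlink diagrams and their subdivisions}\label{sec:diagrams}

\subsection{Diagrams}
Let $X$ be a closed, connected, oriented, smooth $4$-manifold. Fix a self-indexing Morse function $h$ on $X$ with one minimum and one maximum, and a gradient-like flow. These determine the Kirby diagram $\K$. Put $Y^-=h^{-1}(3/2)$ and $Y^+=h^{-1}(5/2)$. Let $C^-\subset Y^-$ be the attaching circles of the $2$-handles and let $C^+\subset Y^+$ be their belt circles. The flow identifies $Y^-\setminus C^-$ with $Y^+\setminus C^+$, and we write $N$ for this $3$-manifold.

We state the usual definition in a form that treats the two levels alike.

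\begin{definition}
A \emph{banded unlink diagram} $\D$ consists of finitely many disjoint rectangles in $N$, the \emph{bands}, and a compact $1$-manifold in $N$, whose components are the \emph{edges}. The edges meet the bands only in their endpoints, and these are exactly the corners of the bands. Two opposite boundary arcs of each band are its \emph{ends}, and the other two are its \emph{sides}. We require that
\[
L^-=\text{edges}\cup\text{ends}\qquad\text{and}\qquad L^+=\text{edges}\cup\text{sides}
\]
be unlinks in $Y^-$ and in $Y^+$ respectively. Diagrams are considered up to isotopy in $N$.
\end{definition}

In the notation $(\K,L,v)$, we have $L^-=L$ and $L^+=L_v$. As in~\cite{HKM2}, the condition on $L$ is that it be an unlink just below the $2$-handles. Isotopy in $N$ includes both isotopy in the exterior of $\K$ and slides over dotted circles. The \emph{core} of a band joins the midpoints of its ends, and the \emph{cocore} joins the midpoints of its sides. To turn a statement \emph{upside down}, we exchange $+$ with $-$, ends with sides, and cores with cocores.

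The surface $\Sigma(\D)$ is built as follows. Place the bands in the level $3/2$. Let $L^+$ flow up to the level $5/2$ and $L^-$ flow down to the level $5/4$, and cap them off there with spanning systems. The isotopy class of $\Sigma(\D)$ does not depend on these systems, since boundary-parallel disks in a $4$-dimensional $1$-handlebody are determined by their boundary, up to isotopy rel boundary~\cite[Section~2]{MZ2}.

\subsection{Band moves}
Besides isotopy, the band moves of~\cite{HKM} are the following moves and their inverses.
\begin{itemize}
\item A \emph{cup} adds to $L^-$ a small unknot, joined to an edge by a short band. A \emph{cap} adds a small band that splits a small unknot off $L^+$.
\item A \emph{band slide} moves an end of one band along a side of another.
\item A \emph{band swim} moves one band through the interior of another, from one end to the other.
\item A \emph{$2$-handle-band slide} slides a band over a component of $C^-$, following its framing. Equivalently, it moves the band across $C^+$ in $Y^+$.
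\item A \emph{$2$-handle-band swim} moves a strand of $C^-$ through the interior of a band, from one end to the other.
\end{itemize}

\begin{theorem}[{\cite[Theorem~4.3]{HKM}}]\label{thm:HKM}
Every closed surface in $X$ is isotopic to some $\Sigma(\D)$. The surfaces $\Sigma(\D)$ and $\Sigma(\D')$ are isotopic if and only if $\D$ and $\D'$ are related by finitely many band moves.
\end{theorem}

\subsection{Splits}
\begin{definition}
An \emph{upper system} for $\D$ is a splitting system $\delta$ for $L^+\subset Y^+$ that lies in $N$ and is disjoint from the bands of $\D$. Let $\D_\delta$ be the diagram obtained by adding the bands $u(\delta)$, with $u(\delta)\cap L^+$ as their ends. If $\delta$ is a single arc, we call $\D_\delta$ an \emph{upper split} of $\D$. \emph{Lower systems} and \emph{lower splits} are defined by turning this upside down.

We write $\D\to\D'$ if $\D'$ is an upper or lower split of $\D$. A diagram reached from $\D$ by finitely many splits is a \emph{subdivision} of $\D$.
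\end{definition}

An upper split leaves $L^-$ unchanged and performs surgery on $L^+$. A lower split does the reverse. Splitting along a system of $r$ arcs is the same as splitting along its arcs one at a time, and so is a sequence of $r$ splits.

We need one special kind of split. Identify a band with $[0,3]\times[0,1]$, so that its ends are $\{0,3\}\times[0,1]$. To \emph{bisect} it is to replace it by the two bands $[0,1]\times[0,1]$ and $[2,3]\times[0,1]$ and the two edges $[1,2]\times\{0,1\}$. This does not change $L^+$, and it adds the boundary of the middle square to $L^-$.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item If $\D\to\D'$, then $\Sigma(\D)$ and $\Sigma(\D')$ are isotopic.
\item If $\delta$ and $\eps$ are disjoint upper and lower systems for $\D$, then $(\D_\delta)_\eps$ and $(\D_\eps)_\delta$ are defined and equal. Every lower system for $\D_\delta$ is a lower system for $\D$ disjoint from $\delta$.
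\item Bisecting a band is a lower split.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an upper split along $\delta\subset E$, cap off $\Sigma(\D)$ with $E$ and $\Sigma(\D')$ with $\overline{E\setminus u(\delta)}$. Raising the band $u(\delta)$ along the flow, from level $3/2$ to level $5/2$, carries $\Sigma(\D')$ to $\Sigma(\D)$. For a lower split we lower the band instead.

(ii) This holds because each kind of split leaves unchanged the link used to define the other kind.

(iii) Shorten the band to $[2,3]\times[0,1]$ by an isotopy, dragging $L^-$ along. Then $[0,2]\times[0,1]$ is a fin for $L^-$. By Lemma~\ref{lem:arcs}(ii), the arc $\{1/2\}\times[0,1]$ defines a lower split, and this split gives the bisected diagram.
\end{proof}

\begin{remark}
The disk that certifies an upper split may be large, and it may pass through $C^+$ and through other bands. This is what allows splits to replace slides and swims, which cups and caps alone cannot do~\cite{Ja}. Neither kind of split can be omitted, since each preserves the number of components of one of $L^-$ and $L^+$.
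\end{remark}

\section{A calculus without inverse moves}\label{sec:calculus}

\subsection{Overview}
\begin{theorem}\label{thm:main}
Let $\D$ and $\D'$ be banded unlink diagrams in a Kirby diagram $\K$ of a closed oriented $4$-manifold. They describe isotopic surfaces if and only if they have a common subdivision. Moreover:
\begin{enumerate}
\item a common subdivision can be reached from each diagram by a sequence of lower splits followed by a sequence of upper splits;
\item if $\D$ and $\D'$ are related by $n$ band moves, not counting isotopies and dotted circle slides, then at most $(3^n-1)/2$ splits of each diagram are needed.
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{enumerate}[1.]
\item We show that diagrams related by one band move have a common subdivision, at most one split away from each (Section~\ref{sec:peaks}).
\item We show that a split can be carried past any other split, at the price of replacing it by a more general operation (Section~\ref{sec:strip}).
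\item We merge the subdivisions from Step~1 into one, using Step~2 (Section~\ref{sec:proof}).
\end{enumerate}

\subsection{From band moves to splits}\label{sec:peaks}

Given a band $b$ of $\D$, let $J_b\subset Y^+$ be the link obtained from $L^+$ by replacing the sides of $b$ with its ends.

\begin{lemma}\label{lem:wide}
Suppose that $\D'$ is obtained from $\D$ by an isotopy of $b$ in $Y^+$ through bands attached to $J_b$. Suppose that $b$ meets the union of $C^+$ and the cocores of the other bands only once during this isotopy, either by crossing it or by sliding an end past an endpoint of a cocore. Then $\D$ and $\D'$ have a common upper split.
\end{lemma}

\begin{proof}
Shrink the other bands toward their cocores, and $b$ toward its core. Away from the exceptional moment we then have an isotopy of diagrams, so we may take $\D$ and $\D'$ to be the diagrams just before and just after that moment. After twisting $b$ locally, we may assume that it moves sideways as it passes the obstacle. Its two positions $b$ and $b'$ are then the outer thirds of one wider band $B\subset Y^+$ attached to $J_b$, and the obstacle meets only the middle third.

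The link $L^+$ of $\D$ is the result of surgery on $J_b$ along $b$, so $\overline{B\setminus b}$ is a fin for it. By Lemma~\ref{lem:arcs}(ii), adding the band $b'$ is an upper split of $\D$. In the same way, adding $b$ is an upper split of $\D'$. Both splits give the diagram that contains $b$ and $b'$.
\end{proof}

\begin{proposition}\label{prop:peaks}
If $\D$ and $\D'$ differ by one band move, then some diagram is obtained from each of them by at most one split.
\end{proposition}

\begin{proof}
A cap is the upper split along an arc in a small fin, and a cup is the corresponding lower split. Band slides, band swims and $2$-handle-band slides all satisfy the hypothesis of Lemma~\ref{lem:wide}. In the first an end of $b$ passes an endpoint of a cocore, in the second $b$ crosses a cocore, and in the third $b$ crosses $C^+$.

In a $2$-handle-band swim through $b$, a strand of $C^-$ crosses the cocore of $b$ once. It misses the edges, the sides of $b$ and all other bands. Up to isotopy in $N$, it is equivalent to hold $C^-$ fixed and move $b$, regarded as a thin neighborhood of its cocore, across $C^-$. This is the hypothesis of Lemma~\ref{lem:wide} turned upside down, so the two diagrams have a common lower split.
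\end{proof}

\subsection{Carrying one split past another}\label{sec:strip}

Two splits of one diagram need not have a common split, so we work with a larger class of operations.

\begin{definition}
An \emph{upper step} consists of finitely many bisections, followed by splitting along an upper system that has at most one arc on each component of $L^+$. Its \emph{cost} is the number of bisections plus the number of arcs. A \emph{lower step} is an upper step turned upside down. We write $\D\Rightarrow\D'$ for a step of either kind.
\end{definition}

A split is a step of cost $1$. By Lemma~\ref{lem:basic}(iii), a step of cost $c$ is a sequence of $c$ splits.

\begin{lemma}\label{lem:strip}
Suppose that $\D\Rightarrow\D_1$ with cost $c$ and that $\D\to\D_2$. Then there is a diagram $\D_3$ that is obtained from $\D_1$ by at most three splits, and such that $\D_2\Rightarrow\D_3$ with cost at most $c+2$.
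\end{lemma}

\begin{proof}
By symmetry, assume that the step is an upper step. Write $\D_1=\D^\circ_\delta$, where $\D^\circ$ is obtained from $\D$ by bisections, and write $\D_2=\D_\eps$. The arc $\eps$ also defines a split of $\D^\circ$. This is clear for an upper split, and for a lower split it follows from Lemma~\ref{lem:arcs}(iv), applied to the middle squares. The diagram $\D^\circ_\eps$ is obtained from $\D_2$ by the same bisections. From now on we work in $\D^\circ$, and we perturb $\eps$ to be disjoint from $\delta$.

\textbf{Case 1: $\eps$ is a lower arc.} Take $\D_3=(\D^\circ_\delta)_\eps=(\D^\circ_\eps)_\delta$, as in Lemma~\ref{lem:basic}(ii). The system $\delta$ still has at most one arc on each component of $L^+$, because a lower split does not change that link.

\textbf{Case 2: $\eps$ is an upper arc.} Apply Lemma~\ref{lem:overlay} to $L^+\subset Y^+$, where $Z$ is the union of $C^+$ and the cocores of the bands of $\D^\circ$. Shrink these bands toward their cocores until the resulting isotopy of $\eps$ misses them. Neither $\D^\circ_\delta$ nor $\D^\circ_\eps$ changes up to isotopy, and now $\delta$ and $\eps$ lie in one spanning system $E$. The disk containing $\eps$ contains at most one arc of $\delta$, so there is at most one crossing.

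If there is no crossing, let $\D_3=\D^\circ_{\delta\cup\eps}$. This is one split of $\D_1$, and it is obtained from $\D_2$ by a step of cost $c$.

Otherwise $\eps$ crosses an arc $\delta_1$ of $\delta$ at a point $x$. Let $Q\subset E$ be a small disk around $x$. Form $\D_3$ from $\D^\circ$ by adding $\partial Q$ to $L^-$, and adding bands in $E$ along the four arcs of $(\delta_1\cup\eps)\setminus Q$ and along the remaining arcs of $\delta$. We reach $\D_3$ from $\D^\circ_\delta$ by bisecting the band of $\delta_1$ at $x$ and then splitting along the two halves of $\eps$. These are three splits. We reach $\D_3$ from $\D^\circ_\eps$ by bisecting the band of $\eps$ at $x$ and then splitting along the two halves of $\delta_1$ and the remaining arcs of $\delta$. These arcs lie in distinct disks of $\overline{E\setminus u(\eps)}$. Hence $\D_2\Rightarrow\D_3$, with one more bisection and one more arc than the original step.
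\end{proof}

\subsection{Common subdivisions}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Diagrams with a common subdivision describe isotopic surfaces by Lemma~\ref{lem:basic}(i). Conversely, if the surfaces are isotopic, Theorem~\ref{thm:HKM} gives diagrams $\D=\D_0,\D_1,\dots,\D_n=\D'$ in which consecutive terms differ by one band move. Put $s_r=(3^r-1)/2$, so that $s_0=0$ and $s_{r+1}=3s_r+1$. We show by induction that $\D_0$ and $\D_r$ have a common subdivision $\G_r$ that is reached from each by at most $s_r$ splits. We start with $\G_0=\D_0$.

Suppose that $\G_r$ is reached from $\D_r$ by $m\le s_r$ splits. By Proposition~\ref{prop:peaks}, some diagram $\mathcal P$ is obtained from each of $\D_r$ and $\D_{r+1}$ by at most one split. In particular $\D_r\Rightarrow\mathcal P$ with cost at most $1$. Use Lemma~\ref{lem:strip} to carry this step past the $m$ splits from $\D_r$ to $\G_r$, one after another. We obtain a diagram $\G_{r+1}$ that is reached from $\mathcal P$ by at most $3m$ splits, and such that $\G_r\Rightarrow\G_{r+1}$ with cost at most $2m+1$. So $\G_{r+1}$ is reached from $\D_{r+1}$ by at most $1+3m\le s_{r+1}$ splits, and from $\D_0$ by at most $s_r+2m+1\le s_{r+1}$ splits.

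This proves the equivalence and (ii). By Lemma~\ref{lem:basic}(ii), an upper split followed by a lower split can be performed in the opposite order, which gives (i).
\end{proof}

\subsection{Immersed surfaces}\label{sec:immersed}

A \emph{singular} banded unlink diagram~\cite{HKM2} has, in addition, finitely many \emph{vertices}, one for each double point of the surface. A vertex is a small ball in $N$, disjoint from the bands, in which $L^-$ and $L^+$ each consist of two strands and differ by a crossing change. In either link, the ball is a neighborhood of a short \emph{crossing arc} joining the two strands. As before, $L^\pm$ must be an unlink in $Y^\pm$. There are three further moves.
\begin{itemize}
\item An \emph{intersection/band pass} moves an end of a band along $L^+$ past a vertex.
\item An \emph{intersection/band swim} moves a band through a vertex, between the two strands of $L^+$.
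\item An \emph{intersection/band slide} moves a vertex along a side of a band. It is the pass turned upside down.
\end{itemize}

\begin{theorem}[\cite{HKM2}]\label{thm:HKM2}
Two singular banded unlink diagrams in $\K$ describe ambiently isotopic self-transverse surfaces if and only if they are related by band moves and the three moves above.
\end{theorem}

We define splits of singular diagrams as before, requiring the splitting arcs to miss the vertices.

\begin{theorem}\label{thm:immersed}
Theorem~\ref{thm:main} holds for singular banded unlink diagrams and ambient isotopy of self-transverse immersed surfaces, where $n$ now also counts the three moves above.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:basic} is unchanged. In Lemma~\ref{lem:wide}, and in the graph $Z$ of Lemma~\ref{lem:strip}, include the crossing arcs along with the cocores, and shrink the vertices toward their crossing arcs whenever the bands are shrunk. Both proofs then apply as written. In a pass, an end of a band slides past an endpoint of a crossing arc, and in a swim the band crosses a crossing arc. So Lemma~\ref{lem:wide} covers these two moves, and its upside-down version covers the slide. Thus Proposition~\ref{prop:peaks} holds for all the moves of Theorem~\ref{thm:HKM2}, and the induction of Section~\ref{sec:proof} applies.
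\end{proof}

\section{Common perturbations of bridge trisections}\label{sec:bridge}

\subsection{Spines and cuts}
Let $\tri=(X_1,X_2,X_3)$ be a trisection of $X$ in the sense of Gay and Kirby~\cite{GK}, with central surface $F$. Throughout this section $\{i,j,k\}=\{1,2,3\}$. We write $H_i$ for the handlebody $X_j\cap X_k$, and $Y_i=\partial X_i=H_j\cup_F H_k$. An isotopy is \emph{$\tri$-regular} if it preserves each $X_i$.

An embedded surface $S$ is in \emph{bridge position} if it meets each $X_i$ in boundary-parallel disks and each $H_i$ in a trivial tangle $\tau_i$. Its \emph{spine} $\tau=(\tau_1,\tau_2,\tau_3)$ is a triple of trivial tangles with a common set of endpoints $P\subset F$, such that each $L_i=\tau_j\cup\tau_k$ is an unlink in $Y_i$. Every such triple is the spine of a surface in bridge position, and isotopic spines give $\tri$-regularly isotopic surfaces~\cite[Section~2]{MZ2}. We therefore work with spines up to isotopy.

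Let $\delta\subset Y_i$ be a union of disjoint arcs that are transverse to $F$, have endpoints on $L_i\setminus F$, and are otherwise disjoint from $L_i$. Suppose that every arc meets $F$. Each component of $\delta\cap H_j$ is either a \emph{leg}, running from $\tau_j$ to $F$, or a \emph{span}, with both endpoints on $F$. The same holds in $H_k$. We say that $\delta$ is in \emph{bridge position} if the forests $(L_i\cup\delta)\cap H_j$ and $(L_i\cup\delta)\cap H_k$ are \emph{trivial}, meaning isotopic into $F$ rel their leaves. Equivalently, in each handlebody the tangle arcs and the spans have disjoint bridge disks, and the legs lie in the disks of the tangle arcs.

To \emph{open} such a forest along a leg or a span is to replace it by the two long sides of a thin band; for a leg, this cuts the tangle arc in two. By pushing a trivial forest into $F$, we see that it stays trivial when we
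\begin{itemize}
\item delete legs or spans,
\item add a small boundary-parallel arc away from the forest, or
\item open it along a leg, a span, or a terminal segment of a span.
\end{itemize}
Twists in the band do not matter here, since they can be removed by rotating the two new endpoints in $F$.

\begin{definition}
An \emph{$i$-cut} for $\tau$ is a splitting system $\delta$ for $L_i\subset Y_i$ that is in bridge position. We may assume that its bands meet $F$ in one short arc $c_x$ through each point $x\in\delta\cap F$. Let $\tau[\delta]$ be obtained by surgering $L_i$ along these bands, and adding to $\tau_i$ the arcs $c_x$, pushed into $H_i$.

If $\delta$ is one arc meeting $F$ in one point, we call $\tau[\delta]$ a \emph{perturbation of type $i$}, and we write $\tau\to\tau[\delta]$. We write $\to^*$ for a finite sequence of perturbations.
\end{definition}

The triple $\tau[\delta]$ is a spine. Its tangles are trivial by the observations above, and the new $L_i$ is an unlink. The link $L_j$ changes by finger moves along the legs of $\delta$ in $H_k$, and it gains the boundary of a thin disk along each span in $H_k$. So it remains an unlink, and likewise for $L_k$.

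An \emph{$F$-isotopy} is an ambient isotopy of $Y_i$ preserving $F$ and $L_i$. It fixes $P$, so it extends over a collar of $F$ in $H_i$ preserving $\tau_i$. Together with Lemma~\ref{lem:arcs}(iii), this shows that $\tau[\delta]$ depends only on the $F$-isotopy class of $\delta$.

The perturbation just defined is the usual move, written in terms of spines. The disks $S\cap X_i$ are pushed-in copies of a spanning system containing $\delta$. As they are pushed in, $\delta$ sweeps out a triangle with one side on $S$ and the other two in bridge disks, and the move pushes $S$ across this triangle; see~\cite{MZ1,HKM,MN}. In particular, the perturbations of Meier and Zupan that are used to prove the following theorem have this form.

\begin{theorem}[{\cite[Theorem~5.8]{HKM}}]\label{thm:HKMbridge}
If two surfaces in bridge position with respect to $\tri$ are isotopic, then their spines are related by finitely many perturbations and inverses of perturbations.
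\end{theorem}

Our aim is to eliminate the inverses.

\begin{theorem}\label{thm:bridge}
Let $S$ and $S'$ be isotopic surfaces in bridge position with respect to a trisection $\tri$ of a closed oriented $4$-manifold. Then $S$ and $S'$ become $\tri$-regularly isotopic after finitely many perturbations of each.
\end{theorem}

The proof parallels Section~\ref{sec:calculus}. Cuts take the place of upper and lower systems, and an operation that we call cabling takes the place of bisection.

\begin{lemma}\label{lem:cut}
If $\delta$ is an $i$-cut, then $\tau\to^*\tau[\delta]$.
\end{lemma}

\begin{proof}
We induct on $|\delta\cap F|$. If some arc $\delta_1$ meets $F$ only once, then $\tau\to\tau[\delta_1]$, and the remaining arcs form an $i$-cut for $\tau[\delta_1]$.

Otherwise choose a leg, say in $H_j$, ending at $x\in F$. Push a finger of $\tau_j$ along the band of $\delta$ until it has just passed $x$, and add $c_x$ to $\tau_i$. Call the result $\tau'$. The rest of $\delta$ is an $i$-cut $\delta'$ for $\tau'$, since we have opened a leg in $H_j$ and a terminal segment of a span in $H_k$. It meets $F$ in one fewer point, and $\tau'[\delta']=\tau[\delta]$.

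It remains to see that $\tau\to\tau'$. Slide the leg in its bridge disk to a small neighborhood of an endpoint $p\in P$ of its tangle arc. Then $\tau'$ has three endpoints in a row near $p$. The first is the endpoint of the old strands of $\tau_i$ and $\tau_k$, and the third is the endpoint of the old strand of $\tau_j$. A small arc of $\tau_j$ joins the first to the second, and small arcs of both $\tau_i$ and $\tau_k$ join the second to the third. This is exactly the perturbation of type $j$ along a small arc in $Y_j$ that joins $\tau_i$ to $\tau_k$ near $p$.
\end{proof}

\subsection{Cablings and zigzags}
Let $e$ be an arc of $\tau_i$, and let $n\ge0$. Replace $e$ by parallel copies $e_0,\dots,e_{2n}$, pushed off along a nonvanishing normal field that is tangent to $F$ at the endpoints. Near each endpoint of $e$, replace the strand of $L_i$ by one that, on its way from $H_k$ to $H_j$, crosses $F$ at the endpoints of $e_0,\dots,e_{2n}$ in turn. Thus $e_0$ meets the old strands of $\tau_k$. Small arcs of $\tau_j$ join $e_0$ to $e_1$, small arcs of $\tau_k$ join $e_1$ to $e_2$, and so on.

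An \emph{$i$-cabling} of $\tau$ is the result of doing this to every arc $e$ of $\tau_i$, with arbitrary multiplicities $n=n_e\ge0$. Any two normal fields along an arc are homotopic, so the result depends only on the multiplicities. It follows that an $i$-cabling of an $i$-cabling is an $i$-cabling.

Cabling one arc $e$ with $n=1$ is a $j$-cut. The cut is an arc that leaves $\tau_k$ near one endpoint of $e$, runs parallel to $e$ through $H_i$, and returns to $\tau_k$ near the other endpoint. By Lemma~\ref{lem:cut}, every cabling is therefore a sequence of perturbations.

Now let $\delta\subset Y_i$ be in bridge position. A \emph{zigzag} at $x\in\delta\cap F$ replaces a short segment of $\delta$ through $x$ by an S-shaped segment crossing $F$ three times. If $\delta$ is an $i$-cut, then so is the new system, and the effect on $\tau[\delta]$ is to cable the arc $c_x$ with $n=1$.

\begin{lemma}\label{lem:zigzag}
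Let $\delta,\delta'\subset Y_i$ be in bridge position, and suppose they are related by an ambient isotopy fixing $L_i$ pointwise. Then they become $F$-isotopic after finitely many zigzags of each.
\end{lemma}

\begin{proof}
Let $\sim$ be the equivalence relation on systems in bridge position generated by zigzags and $F$-isotopy. Two zigzags of one system are either $F$-isotopic or have disjoint supports, in which case they commute. It is therefore enough to show that $\delta\sim\delta'$.

Choose graphs $Z_j\subset H_j$ and $Z_k\subset H_k$, each consisting of a core of the handlebody and an arc from the core to each tangle arc. Choose them so that their complement in $Y_i$ is $F\times\R$, with $H_j$ on the positive side, and meets $L_i$ in $P\times\R$. A generic system in $F\times\R$ projects to a \emph{diagram} on $F$. This consists of immersed arcs that meet $P$ only at their endpoints, together with crossing information.

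A \emph{weave} for a diagram is a new height function on its arcs with the following properties. It equals the old height near the endpoints. It has $0$ as a regular value and has a zero on every arc. At each crossing it is positive on the upper strand and negative on the lower strand. The graph of a weave is isotopic to the original system, by linear interpolation of heights. It is in bridge position, because its parts above and below $F$ each project injectively away from $P$.

\emph{Step 1: Every system in bridge position is $F$-isotopic to the graph of a weave.} In each handlebody, push the spans toward their shadows. Then slide the legs in their bridge disks until they start near a chosen endpoint of the tangle arc and run parallel to its shadow. A small perturbation makes their projections disjoint away from $P$. We move the endpoints of $\delta$ and $\delta'$ in the same way, so the hypothesis of the lemma persists.

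\emph{Step 2: Two weaves for one diagram have equivalent graphs.} The conditions at crossings and endpoints are convex, so we may join the two weaves by a generic path of functions satisfying them. By creating the zeros of the second weave before removing those of the first, we may keep a zero on every arc. Along this path the graph changes by $F$-isotopy, except when a vertical finger is pushed through $F$ or withdrawn. Slide such a finger along its arc, keeping its tip close to $F$, until it reaches a neighboring zero. This is an $F$-isotopy, and it shows that the finger is a zigzag.

\emph{Step 3: Changing the diagram.} By general position, the diagrams of $\delta$ and $\delta'$ are related by isotopies of $F$ fixing $P$ and finitely many of the following moves:
\begin{itemize}
\item a Reidemeister move in $F\setminus P$;
\item the rotation of one end past another at a point of $P$;
\item the slide of a strand across a meridian disk of $Z_j$ or $Z_k$.
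\end{itemize}
By Step~2, it suffices to find, for each move, weaves before and after it whose graphs are $F$-isotopic.

For the first Reidemeister move, let the height change sign once along the kink. For the second, make the upper strand positive and the lower strand negative. In the third Reidemeister move and in the rotation, one strand passes above or below a crossing or an end. Say it passes above; in the rotation we may assume by symmetry that it is positive at its endpoint. Make this strand positive. Make the other strands involved negative, except possibly in a tiny neighborhood of that crossing or end, where we keep them lower than the moving strand. The motion is then an $F$-isotopy that begins and ends at graphs of weaves.

For a slide across a meridian disk of $Z_j$, make the moving strand positive, and make the height negative on every strand that it will pass over. The slide then takes place in the interior of $H_j$, so it is an $F$-isotopy, and it ends at the graph of a weave. The case of $Z_k$ is symmetric.
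\end{proof}

\subsection{Carrying cuts and cablings past a perturbation}

\begin{proposition}\label{prop:same}
Let $\delta$ and $\eps$ be $i$-cuts for $\tau$. Then some spine is obtained from each of $\tau[\delta]$ and $\tau[\eps]$ by an $i$-cabling followed by an $i$-cut.
\end{proposition}

\begin{proof}
We may assume that $\delta$ and $\eps$ have no common endpoint. By Lemma~\ref{lem:overlay} with $Z=\emptyset$, after an isotopy of $\eps$ fixing $L_i$, the two systems lie in one spanning system $E$ and cross at finitely many points. Call these points \emph{nodes}.

Move the graph $\delta\cup\eps$, carrying $E$ along, into general position in the product $F\times\R$ of the previous proof. Arrange that $E$ projects injectively to $F$ near each node. Choose a weave for this graph that is positive at the nodes and has a zero on every segment into which the nodes divide $\delta$ and $\eps$. Applying the corresponding vertical isotopy to $E$, we obtain systems $\delta'$ and $\eps'$ in one spanning system $E'$. Each is an $i$-cut, isotopic to $\delta$ or $\eps$ by an isotopy fixing $L_i$. The graph $L_i\cup\delta'\cup\eps'$ meets both handlebodies in trivial forests. The component containing a node is a star with four prongs, which lies flat over $F$ near the node.

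These properties survive zigzags of $\delta'$ and $\eps'$. By Lemma~\ref{lem:zigzag}, we may therefore assume that $\delta'$ and $\eps'$ are $F$-isotopic to systems obtained from $\delta$ and $\eps$ by zigzags. Then $\tau[\delta']$ is an $i$-cabling of $\tau[\delta]$, and $\tau[\eps']$ is an $i$-cabling of $\tau[\eps]$.

The part of $\eps'$ outside $u(\delta')$ is an $i$-cut for $\tau[\delta']$. Indeed, it lies in the spanning system $\overline{E'\setminus u(\delta')}$, and each of its arcs meets $F$. It is in bridge position, since opening a flat star along $\delta'$ leaves two arcs with one leg each, which again project injectively. Symmetrically, the part of $\delta'$ outside $u(\eps')$ is an $i$-cut for $\tau[\eps']$. These two cuts give the same spine. In both cases $L_i$ becomes the boundary of the complement in $E'$ of a neighborhood of $\delta'\cup\eps'$, and $\tau_i$ gains a small arc at each point of $(\delta'\cup\eps')\cap F$.
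\end{proof}

\begin{proposition}\label{prop:different}
Let $\delta$ be an $i$-cut and $\eps$ a $j$-cut for $\tau$, where $j\ne i$. After an $F$-isotopy of $\delta$, the system $\delta$ is an $i$-cut for $\tau[\eps]$, the system $\eps$ is a $j$-cut for $\tau[\delta]$, and $\tau[\delta][\eps]=\tau[\eps][\delta]$.
\end{proposition}

\begin{proof}
The two systems can interact only in $H_k$. Fix bridge disks in $H_k$ showing that $\eps$ is in bridge position. Using the bridge disks belonging to $\delta$, slide each leg of $\delta$ in $H_k$ very close to an endpoint of $\tau_k$, where it can be rotated into one of the fixed disks without meeting $\eps$. Shrink each span of $\delta$ in $H_k$ to a small arc away from the fixed disks. These motions extend to an $F$-isotopy of $\delta$. Afterwards $\delta$ and $\eps$ are disjoint, and $G=(\tau_k\cup\delta\cup\eps)\cap H_k$ is a trivial forest.

In passing from $\tau$ to $\tau[\delta]$, the link $L_j$ changes by finger moves and by adding the boundaries of thin disks. All of this happens near $\delta\cap H_k$, and hence away from $\eps$. By Lemma~\ref{lem:arcs}(iv), $\eps$ remains a splitting system. It remains in bridge position, because in $H_k$ we have opened $G$ along $\delta$, and in $H_i$ we have only added small arcs. The same argument applies with $\delta$ and $\eps$ exchanged. The two modifications have disjoint supports, so their order does not matter.
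\end{proof}

\begin{proposition}\label{prop:cable}
Let $\tau'$ be an $i$-cabling of $\tau$, and let $\tau\to\tau[\eps]$ be a perturbation.
\begin{enumerate}
\item If $\eps$ has type $i$, then it defines a perturbation of $\tau'$, and $\tau'[\eps]$ is an $i$-cabling of $\tau[\eps]$.
\item Otherwise, some $i$-cabling of $\tau[\eps]$ is obtained from $\tau'$ by a sequence of perturbations, none of which has type $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $Y_i$, cabling changes $L_i$ only by an isotopy near $P$, which adds small arcs to the two tangles. This happens away from an arc of type $i$, and (i) follows.

For (ii), say that $\eps$ has type $j$. Its leg $a$ in $H_i$ ends on some arc $e$ of $\tau_i$. Form the cabling so that $e_0=e$, and so that near the endpoint of $a$ the copies $e_1,\dots,e_{2n}$ lie on the side of $e$ opposite to $a$. For every other arc of $\tau_i$, take the zeroth copy to be the arc itself as well. Then the link $L_j$ of $\tau'$ is the old $L_j$ together with the boundaries of thin strips that miss $\eps$. By Lemma~\ref{lem:arcs}(iv), $\eps$ defines a perturbation of $\tau'$. Performing it opens $e_0$ along $a$ and adds a small arc $c$ to $\tau_j$.

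Suppose $n>0$. Take the strip between $e_0$ and $e_1$ together with the band along $a$, and add the small disks in $H_j$ cut off by $c$ and by the two arcs joining $e_0$ to $e_1$. This is a disk bounded by a component of $L_k$ and otherwise disjoint from $L_k$. In this disk take the arc that starts on $e_1$, runs along $a$ between the two halves of $e_0$, crosses $F$, and ends on $c$. It is a splitting arc by Lemma~\ref{lem:arcs}(ii). It is in bridge position, since in $H_i$ we have only taken parallel copies of pieces of a trivial forest, and in $H_j$ we have a small arc with a small leg. So it defines a perturbation of type $k$. This perturbation opens $e_1$ along $a$, cuts $c$ in two, and adds a small arc to $\tau_k$.

Now treat $e_2,\dots,e_{2n}$ in the same way, alternating between types $j$ and $k$. At the end, each half of $e$ has $2n+1$ parallel copies. Near the point $a\cap F$, consecutive copies are joined alternately by small arcs of $\tau_j$ and $\tau_k$. The two halves of $e_{2n}$ are joined to each other by a small arc of $\tau_j$. This is the $i$-cabling of $\tau[\eps]$ in which both halves of $e$ have multiplicity $n$, and all other arcs keep their multiplicities.
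\end{proof}

\subsection{Common perturbations}
Write $\tau\Rightarrow\sigma$ if, for some $i$, the spine $\sigma$ is obtained from $\tau$ by an $i$-cabling followed by an $i$-cut. Every perturbation has this form. Conversely, $\tau\Rightarrow\sigma$ implies $\tau\to^*\sigma$, by Lemma~\ref{lem:cut} and the description of cablings as cuts.

\begin{lemma}\label{lem:strip2}
If $\tau\Rightarrow\sigma$ and $\tau\to\tau[\eps]$, then there is a spine $\sigma'$ with $\sigma\to^*\sigma'$ and $\tau[\eps]\Rightarrow\sigma'$.
\end{lemma}

\begin{proof}
Write $\sigma=\tau'[\delta]$, where $\tau'$ is an $i$-cabling of $\tau$ and $\delta$ is an $i$-cut.

Suppose that $\eps$ has type $i$. By Proposition~\ref{prop:cable}(i), $\tau'[\eps]$ is an $i$-cabling of $\tau[\eps]$. By Proposition~\ref{prop:same}, some spine $\sigma'$ is obtained from each of $\tau'[\delta]$ and $\tau'[\eps]$ by an $i$-cabling and an $i$-cut. Then $\sigma\to^*\sigma'$. Since a composition of $i$-cablings is an $i$-cabling, we also have $\tau[\eps]\Rightarrow\sigma'$.

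Suppose that $\eps$ has another type. By Proposition~\ref{prop:cable}(ii), perturbations of types other than $i$ lead from $\tau'$ to an $i$-cabling $\tau''$ of $\tau[\eps]$. Use Proposition~\ref{prop:different} to carry $\delta$ past these perturbations one at a time. This gives an $i$-cut $\delta''$ for $\tau''$ with $\tau'[\delta]\to^*\tau''[\delta'']$. Take $\sigma'=\tau''[\delta'']$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
By Theorem~\ref{thm:HKMbridge}, the spines of $S$ and $S'$ are joined by a chain $\tau^0,\dots,\tau^n$ in which, of any two consecutive terms, one is a perturbation of the other. We find by induction spines $\rho^r$ with $\tau^0\to^*\rho^r$ and $\tau^r\to^*\rho^r$, starting from $\rho^0=\tau^0$.

If $\tau^{r+1}\to\tau^r$, take $\rho^{r+1}=\rho^r$. If $\tau^r\to\tau^{r+1}$, then $\tau^r\Rightarrow\tau^{r+1}$. Apply Lemma~\ref{lem:strip2} successively to the perturbations leading from $\tau^r$ to $\rho^r$. This gives a spine $\rho^{r+1}$ with $\tau^{r+1}\to^*\rho^{r+1}$ and $\rho^r\Rightarrow\rho^{r+1}$, so that $\tau^0\to^*\rho^{r+1}$ as well.

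Thus $S$ and $S'$ can both be perturbed to surfaces whose spines are isotopic to $\rho^n$, and these surfaces are $\tri$-regularly isotopic.
\end{proof}

\end{document}
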